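# Random fate of three bodies under vanishing uncertainty: a limit law and a common boundary of the three escape basins

Claude

*Autonomous unpublished manuscript*

**Abstract** *The spatial three-body problem is studied with a random error of size ε in its initial data. Near any parabolic escape orbit, we prove that the distant body, when it returns, meets the binary at a phase which becomes uniformly distributed as ε → 0, whatever the density of the error. For arbitrary masses and small non-zero angular momentum, we then construct a hypersurface of initial data on which each of the three bodies is ejected with probability bounded below as ε → 0. The initial data whose fate is random at resolution ε fill a volume at least of order ε^{2/5}. Thus the passage from microscopic uncertainty to a random macroscopic fate, observed numerically by Liao for one equal-mass example, is a theorem for all masses.*

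**Key Words** Three-body problem, micro-level uncertainty, escape basin, Wada point, triple collision

## 1 Introduction

A strongly interacting triple usually ejects one of its members. Is the identity of that member fixed by initial data known up to a microscopic error? If not, does the randomness survive as the error tends to zero, and does it depend on how the error is distributed?

Liao [1] integrated one isosceles orbit of three equal masses with 300 digits. Displacements of $+10^{-60}$ and $-10^{-60}$ ejected different bodies after $t\approx810$. Liao and Li [2] followed 10,000 Gaussian samples of this example, and found that the statistics changed with the size of the noise. Boekholt et al. [3] fitted a power law to the fraction of triples that are irreversible at a given accuracy. Trani et al. [4] found fine stripes of all three fates, bordered by long excursions, a picture that goes back to Hut [5]. These results are numerical and concern finitely many scales.

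Rigorous work has produced chaotic invariant sets and prescribed final motions [6–9], and dimension estimates in restricted problems [10]. Stochastic limits are known in the restricted problem for specially constructed ensembles [11, 12]. Sensitivity of the outcome near triple collision is classical [13, 14], but collision orbits have zero angular momentum and high codimension. We know of no earlier proof that arbitrary small noise makes the ejected body random on a hypersurface.

Fix the centre of mass, so that the phase space has dimension 12, and regularize binary collisions. Let $E$ and $c$ be the energy and angular momentum. Let $B_k$ be the set of states from which body $k$ escapes with positive limiting speed while the other two stay bound. A *noise* is any random vector $\Xi\in\mathbb R^{12}$ with a density. It is *symmetric* if $\Xi$ and $-\Xi$ have the same law.

**Theorem 1.** *For any positive masses there is $\gamma_0>0$ with the following property. Whenever $E<0$ and $0<|c|^2|E|<\gamma_0$, there are a state $x_0$ with these integrals, an 11-dimensional $C^1$ hypersurface $\Pi\ni x_0$, and $q>0$ such that:*

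*(a) For every $x\in\Pi$ and every symmetric noise,*
$$\liminf_{\varepsilon\to0}\mathbb P(x+\varepsilon\Xi\in B_k)\ge q,\qquad k=1,2,3 .$$

*(b) Fix a noise and a neighbourhood of $x_0$. For all small $\varepsilon$, the states $x$ in it for which at least two of the probabilities $\mathbb P(x+\varepsilon\Xi\in B_k)$ are $\ge q$ fill a volume of at least $\mathrm{const}\cdot\varepsilon^{2/5}$, with a positive constant. For equal masses, "two" can be replaced by "three".*

So $\Pi$ consists of Wada points [15], common to all three basin boundaries. Section 2 proves the underlying limit law (Theorem 2). Section 3 constructs encounters to which it applies.

## 2 Approach of parabolic excursions

Set the gravitational constant to 1 and let body 3 be far away. Put $m=m_1+m_2$, $M=m+m_3$, $\mu_b=m_1m_2/m$ and $\mu=mm_3/M$. Let $\xi={\bf r}_2-{\bf r}_1$, let $X$ join the centre of mass of the binary to body 3, and let $R=|X|$. Then
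$$\ddot\xi=-\frac{m\xi}{|\xi|^3}+\frac f{R^3},\qquad \ddot X=-\frac{MX}{R^3}+\frac F{R^4},\qquad E=\mu_bh_b+\mu h+\frac V{R^3}.\tag1$$
Here $h_b$ and $h$ are the inner and outer Kepler energies per unit mass, and $f,F,V$ are analytic in $(\xi,X/R,1/R)$. We take $E<0$ and $h$ small.

For the binary we use Moser's coordinates $(h_b,\beta)$, with $\beta$ in the unit tangent bundle of $S^3$ [16]. In the time $d\tilde t=dt/|\xi|$, Kepler's flow is the geodesic flow with speed $\sqrt{-2h_b}$. The functions $\xi$, $|\xi|$, $\xi\cdot\dot\xi$ and the perturbation are analytic, collisions included.

For body 3 we use $h$, $G=X\times\dot X$, the pericentre direction $n$, and the time $\tau$ from pericentre on the osculating conic. We take $\tau>0$ going out and $\tau<0$ coming in. Put
$$T(h)=2\pi M(2|h|)^{-3/2},$$
and work where $G$ is bounded, $|\tau|$ is large and $|\tau|\lesssim\frac34T(h)$.

By Kepler scaling, $|\tau|^{-2/3}X$ and $|\tau|^{1/3}\dot X$ form the state at time $\pm1$ on the conic with elements $(h|\tau|^{2/3},G|\tau|^{-1/3},n)$. Hence $R\asymp|\tau|^{2/3}$, $\dot X=O(|\tau|^{-1/3})$ and $\partial\tau/\partial\dot X=O(|\tau|^{4/3})$. Equation (1) gives
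$$\dot h=O(|\tau|^{-3}),\qquad \dot G,\ \dot n=O(|\tau|^{-2}),\qquad\dot\tau=1+O(|\tau|^{-4/3}).$$

Take $\sigma=\tau-\xi\cdot\dot\xi/(2h_b)$ as independent variable. Since $d(\xi\cdot\dot\xi)/d\tilde t=2h_b|\xi|+m+O(R^{-3})$, we have $d\sigma/d\tilde t=m/(-2h_b)+O(|\sigma|^{-4/3})$. Eliminate $h_b$ by the energy relation.

The geodesic flow is a free circle action. Near one of its orbits we can therefore write $(E,G,n,\beta)=(\varphi,y)$, where $\varphi$ is the phase and $y\in\mathbb R^9$ includes $E$. Put
$$\omega(h,E)=\frac1m\Big(\frac{2(\mu h-E)}{\mu_b}\Big)^{3/2},\qquad\psi=\varphi-\omega(h,E)\sigma,\qquad p=(\psi,y).$$
Then $d\varphi/d\sigma=\omega+O(|\sigma|^{-4/3})$, and for $\sigma_0\le|\sigma|\le\frac34T(h)$, with $\sigma_0$ large,
$$\frac{dh}{d\sigma}=O(|\sigma|^{-3}),\qquad\frac{dp}{d\sigma}=O(|\sigma|^{-4/3}).\tag2$$

Each right side is the displayed power times an analytic function of $(|\sigma|^{-1/3},h|\sigma|^{2/3},\varphi,y)$ on a compact set. So, in the variables $(h,p)$, differentiation in $h$ or $E$ costs a factor $O(|\sigma|)$, and any other differentiation costs $O(1)$.

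The next lemma is a form of the stable manifold theorem at infinity [17, 18].

**Lemma 1.** *For each datum $(\theta,y_0)$, exactly one solution of (2) on $\sigma\le-\sigma_0$ has $h\to0$ and $p\to(\theta,y_0)$ as $\sigma\to-\infty$. Its state $\Gamma(\theta,y_0)$ at $\sigma=-\sigma_0$ is continuous in the datum and analytic in $\theta$. The same holds on $\sigma\ge\sigma_0$.*

*Proof.* Integrate (2) from $-\infty$ at fixed $E$. In the norm $\sup(|\sigma||h|+|p-(\theta,y_0)|)$, the integral operator is a contraction on a small ball, with constant $O(\sigma_0^{-1/3})$. Every solution with these limits has $h=O(\sigma^{-2})$, so it lies in that ball. The same estimates hold for $\theta$ in a complex strip. ∎

We call $\theta\mapsto\Gamma(\theta,y_0)$ the *phase circle* of $y_0$. All its points have the same $E$ and $c$.

A state $x_0$ with $E<0$ is *parabolic* if $R\to\infty$, $\dot X\to0$ and $\xi$ stays bounded. Then $R\asymp t^{2/3}$ [19], so (1) gives bounded $G$ and $h=O(t^{-2})$. The orbit therefore enters the above region and has an outgoing datum $(\psi_0,y_0)$.

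**Lemma 2.** *Near a parabolic state $x_0$ there is a $C^1$ function $\eta$, with $\eta(x_0)=0$ and $d\eta,dE$ independent, such that:*

- *If $\eta(x)>0$, then $x\in B_3$.*
- *If $\eta(x)=0$, then $x$ is parabolic, and its datum is continuous in $x$.*
- *If $\eta(x)<0$, then body 3 returns to $\sigma=-\sigma_0$ at time $T(\eta)+O(1)$. As $x\to x_0$, the state on return is $\Gamma(\psi_0+\Phi(x),y_0)+o(1)$, where*
$$\Phi=\omega(\eta,E)T(\eta)=\frac{2\pi M}m\Big(\frac{|E|/|\eta|-\mu}{\mu_b}\Big)^{3/2}.\tag3$$

*Proof.* Multiply (2) by a smooth function of $h\sigma^{2/3}$ that equals 1 for $\sigma\le\frac23T(h)$ and 0 for $\sigma\ge\frac34T(h)$. Solutions of the modified system exist for all $\sigma\ge\sigma_0$ and converge uniformly. Let $\eta=\lim h$, so that $h=\eta+O(\sigma^{-2})$.

For a variation put $D=|\delta h|+|\delta E|+|\delta p|/\sigma$. Then $|\delta h'|\le C\sigma^{-2}D$ and $|\delta p'|\le C\sigma^{-1/3}D$, whence $D'\le C\sigma^{-4/3}D$. Thus $D$ is bounded and $\delta h$ converges uniformly. So $\eta$ is $C^1$, and $\partial\eta/\partial h=1+O(\sigma_0^{-1})$ on the section $\sigma=\sigma_0$. If $\eta=0$, the cut-off never acts.

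If $\eta>0$, the true orbit reaches $R\asymp1/\eta$ with $\dot R>0$. Since $E<0$, the smallest mutual distance is bounded, so $\xi$ stays bounded while $R$ is large. Hence $\ddot R\ge-M/R^2-C/R^4$, and
$$\tfrac12\dot R^2-M/R-C/(3R^3)$$
increases from the positive value $\eta+O(\eta^2)$. Therefore $x\in B_3$.

If $\eta<0$, the orbit reaches apocentre before the cut-off acts. There $h=h_*=\eta+O(|\eta|^3)$, and $p\to(\psi_0,y_0)$ as $x\to x_0$. Passing to the incoming coordinates subtracts $T(h_*)$ from $\sigma$. It thus adds to $\psi$ the amount
$$\omega(h_*,E)T(h_*)=\Phi+O(|\eta|^{1/2}).$$
On the incoming leg, $h$ and $p$ differ from their apocentre values by $O(\sigma^{-2})$ and $O(|\sigma|^{-1/3})$. Along any sequence $x\to x_0$ for which $\Phi$ converges modulo $2\pi$, the Arzelà–Ascoli theorem and the uniqueness in Lemma 1 identify the limit of the returning solutions. The return time follows from $\dot\tau=1+O(|\tau|^{-4/3})$. ∎

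Reversing time gives a function $\eta^-$ for states that are parabolic in the past.

Let $q_k(y)$ be the fraction of phases $\theta$ for which $\Gamma(\theta,y)\in B_k$. The sets $B_k$ are open (see Section 3), so $q_k$ is lower semicontinuous.

**Theorem 2.** *Let the masses be arbitrary, let $x_0$ be any collision-free parabolic state, and let $\Xi$ be any noise. Start from $x_\varepsilon+\varepsilon\Xi$, where either*

*(A) $x_\varepsilon=x_0$, and $P_*=\mathbb P(d\eta(x_0)\Xi<0)$; or*

*(B) $x_\varepsilon\to x_0$ with $\varepsilon\ll-\eta(x_\varepsilon)\ll\varepsilon^{2/5}$, and $P_*=1$.*

*As $\varepsilon\to0$, the probability that body 3 returns tends to $P_*$, and the probability that it escapes directly tends to $1-P_*$. If $P_*>0$, the state on return, conditioned on return, converges in law to $\Gamma(\Theta,y_0)$, with $\Theta$ uniform and independent of $\Xi$. In case (A), $\varepsilon^{3/2}$ times the return time tends to $T(d\eta(x_0)\Xi)$. Moreover,*
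$$\liminf_{\varepsilon\to0}\mathbb P(x_\varepsilon+\varepsilon\Xi\in B_k)\ge P_*q_k(y_0)+(1-P_*)\delta_{k3}.\tag4$$

*Proof.* The return probability and return time follow from Lemma 2. For the phase we use the Poincaré–Hopf method of arbitrary functions [20]. It suffices to show that
$$\mathbb E\big[a(\Xi)\,1_{\eta<0}\,e^{il\Phi}\big]\to0$$
for each bounded measurable $a$ and each integer $l\ne0$.

Take $C^1$ coordinates $(\eta,E,\dots)$ near $x_0$. The increments of these coordinates, divided by $\varepsilon$, converge in $C^1$ on bounded sets to an invertible linear function of $\Xi$. Their densities, weighted by $a$, therefore converge in $L^1$.

Approximate the limit by step functions. It remains to integrate $e^{il\Phi(\eta(x_\varepsilon)+\varepsilon u,E)}$ in $u$ over the part of a bounded interval where $\eta<0$. By (3), the $u$-derivative of the phase is monotone and has modulus at least
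$$C^{-1}\varepsilon\,(|\eta(x_\varepsilon)|+C\varepsilon)^{-5/2}\to\infty .$$
Integration by parts shows that the integral tends to zero, uniformly in $E$. Inequality (4) follows because $B_k$ is open. ∎

For symmetric noise, $P_*=\frac12$ in case (A). The exponent $2/5$ also appears in Petrosky's Kepler map for comets [21].

## 3 A special family of encounters

To use (4), we need a single phase circle on which both members of the binary can be ejected.

**Proposition.** *For any masses, suitably labelled, and every small $\gamma>0$, some phase circle with $E=-1$ and $|c|^2=\gamma$ meets both $B_1$ and $B_2$. For equal masses it can be chosen to meet $B_3$ too.*

We look for it among planar motions near triple collision. Label the bodies so that $m_2$ is a smallest mass.

### 3.1 Classical facts

Let $r^2=\sum m_i|{\bf r}_i|^2$, let $s$ be the point of the shape sphere, and let $U(s)/r$ be the force function. Put $v=r^{1/2}\dot r$, $j=cr^{-1/2}$ and $e=rE$. Modulo rotation and scaling, and in McGehee's time $r^{-3/2}dt$, the equations are [7, 13]
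$$s'=w,\qquad \nabla_ww=\nabla U-\tfrac12vw+jJw,$$
$$v'=\tfrac12(j^2+|w|^2)+e,\qquad j'=-\tfrac12vj,\qquad e'=ve.$$
Here $J$ is a fixed multiple of rotation by a right angle, $e=\frac12(v^2+j^2+|w|^2)-U$, and $r'=vr$. On $e=0$ the function
$$S=\tfrac12(v^2+j^2)\le U(s)\quad\text{satisfies}\quad S'=\tfrac12v|w|^2.\tag5$$

The equator of the shape sphere contains three binary collisions and the Euler shapes $C_k$, with body $k$ in the middle. The two Lagrange shapes lie off the equator, and $L$ denotes either one. Each central shape gives two rest points, marked $\pm$ according to the sign of $v$.

A Hessian eigenvalue $H$ of $U$ gives linear modes $r^a$ with $a^2+a/2=H/(2U)$. If $H>0$, one root is positive and the other is below $-\frac12$. Both eigenvalues are positive at $L$. At $C_k$ the collinear one is positive and the transverse one is $-\nu U<0$. For $C_2$, with distances $r_{12}=d_1$, $r_{23}=d_3$ and $d_1+d_3=1$, Siegel's formula [22] is
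$$\nu=\frac{m_1(1+d_1^{-1}+d_1^{-2})+m_3(1+d_3^{-1}+d_3^{-2})}{m_1+m_3+m_2(d_1^{-2}+d_3^{-2})}.$$
As $m_2$ is smallest, $\nu>1$. The transverse roots at $C_2$ are therefore non-real, with real part $-\frac14$.

We also use two results of Chazy's theory [6, 19, 22].

- **(F1)** A zero-energy orbit lies in some $B_k$, or tends to a rest point with $v>0$, or ends in triple collision at a rest point with $v<0$. The last case requires $c=0$.
- **(F2)** The sets $B_k$ are open, and the shape tends to the corresponding binary collision locally uniformly on $B_k$.

Write $\Sigma=\{e=0,\ j>0\}$, which has dimension 5.

### 3.2 Encounters at zero energy

The winding argument below follows the study of the collision manifold in [7, 14].

**Lemma 3.** *Let $\{i,k,l\}=\{1,2,3\}$. In $\{e=0\}$, the manifold $W^s(C_k^+)$ is an analytic hypersurface with $B_i$ and $B_l$ on its two sides. In particular $O_k=B_i\cup W^s(C_k^+)\cup B_l$ is open there. Every 2-disc in $\Sigma$ crossing $W^s(L^+)$ transversally meets both $B_2$ and $W^s(C_2^+)$.*

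*Proof.* In $\{e=0\}$, the unstable manifold of $C_k^+$ consists of two collinear orbits. On each, (5) gives $U(s)\ge S>U(C_k)$. The shape thus stays on the arc from $C_k$ to an adjacent binary collision. By (F1), one orbit lies in $B_i$ and the other in $B_l$. Orbits near $W^s(C_k^+)$ either converge to $C_k^+$ or follow one of these two. This proves the first assertion.

By the inclination lemma, a forward image of the disc contains a loop close to a small circle in $W^u(L^+)\cap\{e=0\}$. On this loop $v>0$ and $S>U(L)$, and its shapes wind once around $L$. By (5), its forward images avoid both Lagrange shapes and keep this winding number.

The loop lies in $O_1\cup O_2\cup O_3$ by (F1). Compactness, (F2) and the first paragraph describe its shapes at all late times. Each is close to the binary collision of its own fate, or to an Euler shape $C_k$ whose stable manifold meets the loop, or to the arc joining these two.

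If the loop missed $W^s(C_2^+)$, the late shapes would avoid an arc joining the Lagrange shapes through $C_2$. If it missed $B_2$, they would avoid such an arc through the collision of bodies 1 and 3. In either case the winding number would be zero. ∎

Lagrange's homographic parabola is an orbit in $\Sigma$ from $L^-$ to $L^+$. Its linearization is studied in [7, 23]. The comparison in the mass parameter used below resembles that of Hu, Long and Sun [24] for elliptic orbits.

**Lemma 4.** *For all masses, $W^u(L^-)$ and $W^s(L^+)$ meet transversally in $\Sigma$ along this orbit. Consequently $W^u(C_2^-)\cap B_2\cap\Sigma\ne\emptyset$.*

*Proof.* Write the orbit as $z(t)$ times a normalized equilateral configuration, with $\ddot z=-U_0z/|z|^3$ and $U_0=U(L)$. A variation $Y(t)\in\mathbb C$ in the complex line orthogonal to that configuration satisfies
$$\ddot Y=\frac{U_0}{2|z|^3}\Big(Y+3g\frac z{\bar z}\bar Y\Big).$$
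The Hessian eigenvalues at $L$ are $\frac32(1\pm g)U_0$, so we may take $0\le g<1$. The associated quadratic form is
$$Q_g(Y)=\int|\dot Y|^2+\frac{U_0}{2|z|^3}\Big(|Y|^2+3g\operatorname{Re}\frac{\bar zY^2}z\Big)\,dt .$$

Now $Q_1$ is the second variation of the Kepler action. The parabola is a gradient line of $W=\operatorname{Re}(2\sqrt{2U_0}\,e^{i\alpha}\sqrt z)$ for a suitable $\alpha$, and
$$\tfrac12|\dot z|^2+U_0/|z|=\dot W+\tfrac12|\dot z-\nabla W|^2.$$
Hence $Q_1\ge0$ on compactly supported variations. It follows that $Q_g=gQ_1+(1-g)Q_0\ge(1-g)Q_0$.

Failure of transversality would give a solution $Y\ne0$ whose shape variation $Y/z$ decays at both ends. The decaying exponents are below $-\frac12$, so $Y=O(r^{1/2})=O(|t|^{1/3})$. Let $\vartheta$ be a cut-off equal to 1 on $[-t_1,t_1]$, supported in $[-2t_1,2t_1]$, with $\dot\vartheta=O(1/t_1)$. Then
$$(1-g)Q_0(\vartheta Y)\le Q_g(\vartheta Y)=\int\dot\vartheta^2|Y|^2dt=O(t_1^{-1/3}).$$
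Letting $t_1\to\infty$ forces $Y=0$, a contradiction.

Thus $W^u(L^-)$ contains a disc transverse to $W^s(L^+)$, and by Lemma 3 it meets $B_2$. Through such a point take a small disc in $B_2\cap\Sigma$ transverse to $W^u(L^-)$. Lemma 3 holds for either sign of $j$. Its time reversal shows that this disc meets $W^u(C_2^-)$. ∎

### 3.3 A fibre with different fates

Near $C_2^-$ use the time $\rho=-\log r+\text{const}$. The unstable exponents are $\lambda=\frac14+i\Omega$ with $\Omega\ne0$, its conjugate, $\frac12$ for $j$, and a collinear exponent $\kappa>\frac12$. The two stable directions are collinear.

The number $\lambda$ is not a sum of two or more unstable exponents. By the Poincaré–Dulac theorem, the local unstable manifold has an analytic complex coordinate $\zeta$ with $d\zeta/d\rho=\lambda\zeta$. It vanishes on the collinear unstable orbits, which approach $C_2^-$ at the faster rate $\kappa$.

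Extend $\zeta$ by projection onto the unstable eigenspace, and straighten the invariant manifolds. This gives coordinates $(\zeta,j,u,b)$, with $e$ one component of $b\in\mathbb R^2$, in which
$$W^u=\{b=0\},\qquad W^s=\{\zeta=j=u=0\},\qquad\text{collinear motions}=\{\zeta=j=0\}.$$

Work in a small box where all coordinates have modulus at most $\delta$. In it, $|b|$ decreases exponentially, the faces $u=\pm\delta$ are strict exits, and
$$\frac{dj}{d\rho}=\frac j2,\qquad\frac{d\zeta}{d\rho}=\lambda\zeta+O\big(|b|(|\zeta|+|j|)\big).\tag6$$
The error has this form because it vanishes both on $\{b=0\}$ and on $\{\zeta=j=0\}$.

Normalize the orbits in $\Sigma$ by $c=1$. Each has exactly one minimum of $r$, so they form a four-dimensional symplectic manifold. The orbits in $W^u(C_2^-)$ form an immersed hypersurface $\mathcal W$, on which $Z=\zeta r^\lambda$ is a submersion to $\mathbb C$. A level set of $Z$ will be called a *fibre*. It is connected, being the increasing union, as $r\to\infty$, of the orbits through the segments
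$$\zeta=Zr^{-\lambda},\qquad j=r^{-1/2},\qquad|u|\le\delta,\qquad b=0.\tag7$$

**Lemma 5.** *After exchanging the labels 1 and 3 if necessary, some fibre meets $B_1$ and $B_2$. For equal masses, some fibre meets all three basins.*

*Proof.* We first show that almost every fibre avoids the stable manifolds of the two Lagrange points $L^+$. Let $\Lambda$ be the union of the corresponding surfaces of orbits.

On a section of large constant $r$ near a rest point, the symplectic form is $O(r^{1/2})$ in the variables $(s,w)$. It is preserved from one section to another. Tangent vectors to $\Lambda$ are $O(r^{-1/2})$ in the future, so $\Lambda$ is Lagrangian. In the past, tangent vectors to $\mathcal W$ are bounded, and those to a fibre are $O(r^{-\kappa+o(1)})$. Since $\kappa>\frac12$, the fibre direction is the symplectic orthogonal of $T\mathcal W$.

The transverse intersections of $\Lambda$ and $\mathcal W$ form countably many curves, whose $Z$-images have measure zero. At a non-transverse intersection $T\Lambda\subset T\mathcal W$. Taking symplectic orthogonals shows that $T\Lambda$ contains the fibre direction. Such a point is critical for the restriction to $\Lambda$ of any local smooth extension of $Z$. Sard's theorem proves the claim.

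By Lemma 4, the fibres meeting $B_2$ correspond to a non-empty open set of $Z$. Choose one avoiding $\Lambda$. By (F1) it lies in $O_1\cup O_2\cup O_3$.

The endpoints of (7) approach the collinear unstable orbits of $C_2^-$. Along these $v$ increases and the order of the bodies is preserved, so by (F1) they lie in $O_2$. Thus the fibre meets $O_2$ as well as $B_2$. If it missed $B_1\cup B_3$, the open sets $O_2$ and $O_1\cup O_3$ would split it into two disjoint non-empty parts. This contradicts connectedness.

For equal masses, exchanging bodies 1 and 3 interchanges $B_1$ and $B_3$. We may take it to act on $W^u$ as $(\zeta,j,u)\mapsto(-\zeta,j,-u)$. If the collinear point $(0,0,\delta)$ lies in $B_1\cup B_3$, then the two ends of every fibre lie in $B_1$ and $B_3$, and we are done.

Otherwise that point lies in $W^s(C_2^+)$. By Lemma 3, the sign of an analytic function $\Delta(\zeta,j)$ then decides between $B_1$ and $B_3$ near it on the face $u=\delta$. The chosen fibre is a connected analytic curve meeting $B_2$, and $W^s(C_2^+)$ is a closed analytic hypersurface of $O_1\cup O_2\cup O_3$. So no arc of the fibre lies in $W^s(C_2^+)$, and $\Delta\not\equiv0$.

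Let $\Delta_0$ be the lowest quasi-homogeneous part of $\Delta$, with weights 1 for $\zeta$ and 2 for $j$. Choose $Z$ as before, and also with $\Delta_0(Z,1)\ne0$. For large $r$, all the points $(Zr^{-1/4},r^{-1/2},\delta)$ lie in one and the same basin, $B_1$ or $B_3$. The fibre contains such a point when $r^{i\Omega}=1$, and its mirror image when $r^{i\Omega}=-1$. It therefore meets both basins. ∎

### 3.4 Transfer to negative energy

We now approximate the fibre by a phase circle. Connections between triple collision and parabolic infinity were used for symbolic dynamics by Moeckel [8].

**Lemma 6.** *There is a collinear solution with $E=-1$, ordered $1,2,3$, on which body 3 arrives parabolically and which ends at $C_2^-$. On a collinear section $r=r_0$ inside the box, $\eta^-$ has an isolated zero with a sign change along $W^s(C_2^-)$ at this solution. Likewise, $u$ changes sign along the phase circle of this solution, at an isolated zero $\theta_0$.*

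*Proof.* Reverse time and consider the collinear orbits leaving $C_2^+$. They include an arc, parametrized by $\alpha\in[0,1]$, with $E<0$ for $\alpha>0$. At $\alpha=0$ is the zero-energy branch in $B_3$, and at $\alpha=1$ is the bounded homothetic orbit. Let $A$ be the set of $\alpha$ for which bodies 2 and 3 never collide and $R\to\infty$. Without such collisions,
$$\ddot R=-\frac Mm\Big(\frac{m_1}{r_{13}^2}+\frac{m_2}{r_{23}^2}\Big)<0.\tag8$$

By (F2), $A$ contains a neighbourhood of 0. It does not contain 1. It is also closed. Indeed, a collision of bodies 2 and 3 persists under collinear perturbations, so a limit of orbits in $A$ has none. On the limit orbit $R$ is non-decreasing, which excludes triple collision, and (8) excludes bounded $R$.

For $\alpha\in A$ with $\alpha>0$, one pair stays at bounded distance. By (8) it must be the pair 1, 2. Let $\alpha_1=\sup\{\alpha:[0,\alpha]\subset A\}$. By (F2) this orbit is not in $B_3$, so it is parabolic. Near $\alpha_1$, Lemma 2 and (8) show that $\alpha\in A$ exactly when $\eta\ge0$. Hence $\eta\ge0$ just to the left of $\alpha_1$, and $\eta$ takes negative values arbitrarily close on the right.

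Return to the original direction of time. The collinear section is a surface containing the curves $W^s(C_2^-)=\{u=0\}$ and $\{\eta^-=0\}$. The second is parametrized by the phase, and $u$ is analytic in that phase by Lemma 1. It cannot vanish identically, for then $\eta^-$ would vanish along the first curve near the point.

The intersection is therefore isolated, and $\eta^-$ changes sign there along the first curve. So the two curves cross, and $u$ changes sign along the second. ∎

*Proof of the Proposition.* Take one point in each of the basins met by the fibre of Lemma 5. Flow them backward to a common segment (7). They become $(\zeta_0,j_0,u_k,0)$ with $|u_k|<\delta$ and $|\zeta_0|,j_0\ll\delta$. Choose $0<\varrho\ll\delta$ so that the ball of radius $\varrho$ about each lies in its basin.

Put $E=-1$, $c=\sqrt\gamma$ and $\rho=\log(r_0/r)$. Then $j$ reaches $j_0$ at the time $\rho_*=\log(r_0j_0^2/\gamma)$, which tends to infinity as $\gamma\to0$.

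*Step 1: a reference orbit.* We use Shilnikov's boundary value theorem for a saddle [25]. Small stable coordinates at time 0 and small unstable coordinates at time $\rho_*$ determine a unique orbit in the box. It depends continuously on these data, and its unstable coordinates at time 0 tend uniformly to zero as $\rho_*\to\infty$.

Prescribe $(\zeta,j,u)=(\zeta_0,j_0,0)$ at time $\rho_*$. Let $b(0)$ run along a short arc of $W^s\cap\{r=r_0\}$ across the zero of $\eta^-$ in Lemma 6. For small $\gamma$, the intermediate value theorem gives an orbit with $\eta^-=0$. Its incoming datum $(\theta_\gamma,y_\gamma)$ tends, modulo rotation, to the collinear datum of Lemma 6. In particular $\theta_\gamma\to\theta_0$.

*Step 2: the other phases on its circle.* Modulo planar rotations and at $E=-1$, the variable $y$ reduces to $\chi\in\mathbb R^3$, with the collinear motions given by $\chi=0$. This set is invariant. So along each solution, (2) can be written as $d\chi/d\sigma=K\chi$, where $K=O(|\sigma|^{-4/3})$ depends continuously on the solution. The passage from $\sigma=-\sigma_0$ to $r=r_0$ is a local diffeomorphism carrying $\{\chi=0\}$ to $\{\zeta=j=0\}$.

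Let $N(\theta)$ be the value of $(\zeta,j)$ at $\rho=0$ on the phase circle of $y_\gamma$, and let $\chi_\gamma$ be the reduced datum. The preceding two facts give
$$N(\theta)=\mathcal M(\theta,\chi_\gamma)\,\chi_\gamma,$$
where the matrix $\mathcal M$ is continuous and is invertible at $(\theta_0,0)$. Given $\epsilon_1>0$, there is therefore a closed interval $I$ about $\theta_0$ such that, for small $\gamma$,
$$|N(\theta)-N(\theta_\gamma)|\le\epsilon_1|N(\theta_\gamma)|,\qquad\theta\in I.\tag9$$
By taking $r_0$ small and then $I$ short, we also arrange $|b(0)|\le\epsilon_1$.

Put $\hat\zeta(\rho)=e^{\lambda(\rho_*-\rho)}\zeta(\rho)$. While the orbit is in the box and $\rho\le\rho_*$, (6) gives
$$|d\hat\zeta/d\rho|\le C|b|\,(|\hat\zeta|+j_0),\qquad\int|b|\,d\rho\le C\epsilon_1 .$$
Apply Gronwall's inequality backward on the reference orbit, where $\hat\zeta(\rho_*)=\zeta_0$. This gives $|\hat\zeta(0)-\zeta_0|\le C\epsilon_1$ and $e^{\rho_*/4}|N(\theta_\gamma)|\le C$.

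Now use (9), and Gronwall's inequality forward. For every $\theta\in I$ we obtain, over the same range of $\rho$,
$$|\hat\zeta(\rho)-\zeta_0|\le C\epsilon_1,\tag{10}$$
with $C$ independent of $r_0$, $I$ and $\gamma$. Fix $\epsilon_1$ with $C\epsilon_1<\varrho/2$. Before time $\rho_*$, these orbits can then leave the box only through $u=\pm\delta$.

*Step 3: sweeping the fibre.* In the collinear limit $\gamma=0$, Lemma 6 shows that the endpoints of $I$ leave through opposite faces $u=\pm\delta$ in finite time. The same holds for small $\gamma$.

Record $u$ at the exit time or at $\rho_*$, whichever comes first. The exits are strict, so this is a continuous function of $\theta$. It runs between $-\delta$ and $\delta$, and thus takes each value $u_k$, necessarily at time $\rho_*$. At that time $j=j_0$, $|\zeta-\zeta_0|<\varrho/2$ by (10), and $b\to0$ as $\gamma\to0$. The orbit is then in the chosen ball, hence in $B_k$. ∎

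### 3.5 Proof of Theorem 1

By scaling and rotation, it suffices to treat the levels in the Proposition. Its datum $y_\gamma$ has $q_1,q_2>0$, and also $q_3>0$ for equal masses. By lower semicontinuity, these fractions exceed some $2q\in(0,1)$ on a neighbourhood of $y_\gamma$ in the space of spatial data.

Lemma 1 provides an outgoing parabolic orbit with datum $y_\gamma$. Let $x_0$ be a collision-free point on it, and let $\Pi$ be a small piece of $\{\eta=0\}$ through $x_0$. At each $x\in\Pi$, apply (4) with $P_*=\frac12$. The lower limits are at least $q$ for bodies 1 and 2, and at least $\frac12$ for body 3. This proves (a).

For (b), there is an integer $n_0$ such that the asserted probabilities are at least $q$ whenever
$$\varepsilon<1/n_0,\qquad|x-x_0|<1/n_0,\qquad n_0\varepsilon\le-\eta(x)\le\varepsilon^{2/5}/n_0 .$$
Otherwise, letting $n_0\to\infty$ would produce a sequence contradicting (4) in case (B). Since $d\eta(x_0)\ne0$, this layer has volume comparable to $\varepsilon^{2/5}$ in any fixed small ball about $x_0$. ∎

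## 4 Conclusions

For all masses, there are initial data with non-zero angular momentum at which no improvement in precision decides which body is ejected. All three fates keep a probability bounded below, at every point of a hypersurface. No open set can have this property. Indeed, by Lebesgue's density theorem, the probability of each fate tends to 0 or 1 at almost every state.

At a fixed resolution the random set is much thicker than an ε-neighbourhood of a hypersurface. Applying Theorem 1(b) to a noise of bounded support shows that the basin boundary has lower box dimension at least $12-\frac25=11.6$. Equivalently, the uncertainty exponent [26] is at most $\frac25$. In case (B) of Theorem 2, the limiting law of the next encounter does not depend on the noise at all, in contrast with the dependence reported in [2] for Liao's example.

These results have limits. The constants $\gamma_0$ and $q$ are not computed, and nothing is asserted about the particular orbit of [1]. The deciding encounter occurs after a time of order $\varepsilon^{-3/2}$ on $\Pi$, and of order $\varepsilon^{-3/5}$ at the outer edge of the layer, rather than the logarithmic time seen there. Finally, (4) gives lower bounds for the probabilities of the final fates. It gives their limits whenever $q_1+q_2+q_3=1$.
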